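# Optimal boundary regularity for inverse mean curvature flow with an outer obstacle

Claude

*Autonomous unpublished manuscript*

**Abstract.** K. Xu constructed the weak inverse mean curvature flow with a smooth outer obstacle and proved boundary regularity with a small, dimension-dependent Hölder exponent. We find the optimal exponents, in every dimension and on every Riemannian manifold. The arrival time is $C^{0,2/3}$, its restriction to the obstacle is Lipschitz, and the evolving hypersurfaces are uniformly $C^{1,1/2}$ near the obstacle. We also obtain sharp exponents for $C^{1,\alpha}$ obstacles with $\alpha\ne1/2$, and prove existence for Lipschitz obstacles.

## 1. Introduction

Let $(M,g)$ be a smooth connected oriented Riemannian manifold without boundary, of dimension $n\ge2$. Let $\Omega\subset M$ be a connected, locally Lipschitz domain with nonempty boundary, and put $d=\operatorname{dist}(\cdot,\partial\Omega)$. Let $E_0\Subset\Omega$ be a $C^{1,1}$ domain.

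For $u\in\mathrm{Lip}_{\rm loc}(\Omega)$ with $\{u<0\}=E_0$, write $E_t=\{u<t\}\subset\Omega$. Following Xu [X], we call $u$ an *obstacle solution* if, for all $t>0$,
$$P(E_t;K)-\int_{E_t\cap K}|\nabla u|\le P(E;K)-\int_{E\cap K}|\nabla u| \tag{1.1}$$
whenever $E_0\subset E\subset\Omega$ and $E\,\Delta\,E_t\Subset K\Subset M$. The perimeter includes the part lying on $\partial\Omega$. If (1.1) is required only for $K\Subset\Omega$, then $u$ is an *interior solution*, that is, a weak solution of $\operatorname{div}(\nabla u/|\nabla u|)=|\nabla u|$ in the sense of Huisken and Ilmanen [HI]. Solutions that agree outside $E_0$ are identified.

A *calibration* of $u$ is a measurable vector field $\nu$ on $\Omega\setminus\overline{E_0}$ with $|\nu|\le1$ and $\operatorname{div}\nu=\langle\nu,\nabla u\rangle=|\nabla u|$. It satisfies the known identity $\operatorname{div}(e^{-u}\nu)=0$.

### Previous results

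For smooth $\Omega\Subset M$, Xu [X, Theorem 6.1] proved that there is a unique obstacle solution, and that it is the maximal interior solution. For some $\gamma_0=\gamma_0(n)>0$ he showed that, near $\partial\Omega$,
$$|\nabla u|\le Cd^{\gamma_0-1},\qquad \langle\nu,-\nabla d\rangle\ge1-Cd^{\gamma_0},\qquad u\in C^{0,\gamma_0},\qquad \partial E_t\in C^{1,\gamma_0/2}. \tag{1.2}$$
His proof gives $\gamma_0$ of order $1/n$. He observed that translating cycloids have only $u\in C^{0,2/3}$ and $\partial E_t\in C^{1,1/2}$, and left the optimal exponent open. Existence in nonsmooth domains is described as expected in [X, Appendix A].

Benatti, Mari, Rigoli, Setti and Xu [BMRSX] later identified the solution, for smooth $\Omega$, as a limit of renormalized $p$-capacitary potentials. Chen and Lien [CL] proved interior gradient estimates for arbitrary weak solutions.

In the Euclidean plane, Xu [X2] recently obtained the cycloid exponents for the "clusters" of flows associated with $\infty$-harmonic functions. His method uses the heat equation for the support function and Sturm's theorem, and is specific to curves. For the general obstacle problem, (1.2) is the best result I know.

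### New results

**Theorem A (optimal regularity).** Let $\Omega\Subset M$ have $C^{1,\alpha}$ boundary, where $0<\alpha\le1$ and $\alpha\neq\frac12$. Put
$$\beta=\min\{\alpha,\tfrac12\},\qquad \gamma=\frac{2\beta}{1+\beta}.$$
There is a unique obstacle solution $u$, and it has the following properties.

1. $|\nabla u|\le Cd^{\gamma-1}$ a.e. in $\Omega\setminus E_0$, and $u\in C^{0,\gamma}(\overline\Omega\setminus E_0)$.
2. $u$ has a calibration with $\langle\nu,-\nabla d\rangle\ge1-Cd^{\gamma}$ a.e.
3. In a fixed neighborhood of $\partial\Omega$, every $\partial E_t$ with $t>0$ is a $C^{1,\beta}$ hypersurface, with bounds independent of $t$.
4. $u|_{\partial\Omega}\in C^{0,2\beta}(\partial\Omega)$.

For smooth obstacles this gives $|\nabla u|\le Cd^{-1/3}$, $u\in C^{0,2/3}$, $\partial E_t\in C^{1,1/2}$, and a Lipschitz trace $u|_{\partial\Omega}$.

**Theorem B (sharpness).** Let $u$ be as in Theorem A.

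(a) Let $\alpha>\frac12$, and suppose $u$ is nonconstant on a component $\Gamma$ of $\partial\Omega$. Then, for every $\gamma'>\frac23$, $u$ is not $C^{0,\gamma'}$ and no calibration satisfies item 2 with exponent $\gamma'$. For a.e. $t\in(\min_\Gamma u,\max_\Gamma u)$, there is a point of $\Gamma$ at which $\partial E_t$ is not $C^{1,\beta'}$ for any $\beta'>\frac12$.

The function $u|_{\partial\Omega}$ is nonconstant, for example, whenever $\Omega\subset\mathbb R^n$ has connected boundary, $E_0$ is a ball, and $\Omega$ is not a concentric ball.

(b) Let $\alpha<\frac12$, and let $\Omega\subset\mathbb R^n$ coincide with $\{x_n>|x'|^{1+\alpha}\}$ near $0$. Then the Hölder exponents in items 1 and 3 cannot be increased, for any $E_0$.

**Theorem C (Lipschitz obstacles).** For every locally Lipschitz $\Omega$, precompact or not, the maximal interior solution is an obstacle solution. If $\Omega\Subset M$, it is the only one.

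For $\alpha=\frac12$, Theorem A gives every $\beta<\frac12$. I do not decide that endpoint. The same threshold occurs in the thin obstacle problem [RS].

### Method

Like Xu, we apply the maximum principle to elliptic regularizations. He first estimates the angle $\theta$ between the flow and the obstacle, and then the mean curvature $H$. The dimension enters his exponent in the first step.

We instead begin by bounding a product, which for smooth obstacles is essentially $H\max\{\theta,d^{1/3}\}$. This is possible because, up to errors, $\theta$ is a subsolution of the linear equation satisfied by $1/H$. We control the errors using a distance function regularized at the anisotropic scale $d^{1/(1+\alpha)}$.

## 2. Results used

Numbering in [X] refers to the May 2024 arXiv version. For a smooth domain $D$ with $E_0\Subset D\Subset M$, let $u_D$ be its obstacle solution and $d_D=\operatorname{dist}(\cdot,\partial D)$.

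**(F1)** [X, Theorem 6.1]. The function $u_D$ satisfies (1.2), with constants depending on $D$. On a compact set $K\subset D\setminus E_0$, $|\nabla u_D|$ is bounded in terms of $M$, $E_0$, $K$ and a lower bound for $\operatorname{dist}(K,\partial D)$.

**(F2)** [X, Lemmas 6.3 and 6.4, and the proof of Proposition 6.5]. There are $\epsilon_i,\delta_i\to0$ and smooth solutions $w_i$ on $D\setminus\overline{E_0}$ of
$$\operatorname{div}(\nabla w/W)=W,\qquad W=\sqrt{\epsilon^2+|\nabla w|^2}, \tag{2.1}$$
with $\epsilon=\epsilon_i>0$, which converge to $u_D$ locally uniformly on $D\setminus E_0$. In a fixed collar of $\partial D$ they satisfy
$$\langle\nabla w_i/W_i,-\nabla d_D\rangle\ge1-C_D(\delta_i+d_D)^{\gamma_0}.$$

**(F3)** [X, Theorems 2.13 and 2.18, and the proof of Theorem 7.1]. If $D_j$ is an increasing smooth precompact exhaustion of $\Omega$, then $u_{D_j}$ converges locally uniformly on $\Omega\setminus E_0$ to the maximal interior solution $u$. Every weak-$*$ limit of their calibrations calibrates $u$. The same is true of the fields $\nabla w/W$ for solutions of (2.1) that converge locally uniformly to $u$ as $\epsilon\to0$.

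**(F4)** [X, Lemma 2.24, §3.4, Corollary 3.23]. An interior solution is locally $BV$ up to $\partial\Omega$. A calibration has a normal trace $[\nu\cdot\nu_\Omega]\in[-1,1]$, for which the Gauss–Green formula holds. If this trace is $1$ a.e., then $u$ is an obstacle solution. For Lipschitz $\Omega\Subset M$ there is at most one obstacle solution.

**(F5)** [HI, Theorems 2.1 and 2.2, and (3.6)]; see also [X, Theorem 2.9, Corollary 2.16].

- A smooth solution with nonvanishing gradient on a small ball $B_r(x)$ satisfies $|\nabla U(x)|\le C/r$.
- Weak solutions are closed under locally uniform convergence with local Lipschitz bounds, also when the metrics converge.
- Let $U$ be a weak solution on $\{r<|x|<R\}\subset\mathbb R^m$, continuous up to the inner sphere and at most $t$ there. Then $U\le t+(m-1)\log(|x|/r)$. This is the comparison principle applied to the truncations $\min\{U,T\}$.

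**(F6)** [X, Lemmas B.1 and B.3]; see also [M, Theorems 21.14 and 26.6].

- Suppose $(\Lambda,r_0)$-perimeter minimizers for smoothly converging metrics converge in $L^1_{\rm loc}$, and points $x_k$ in the supports of their perimeter measures converge to $x$. Then $x$ lies in the support of the limit perimeter measure. If $x$ is in the reduced boundary of the limit, the normals at $x_k$ converge to the normal at $x$.
- A perimeter minimizer in $\mathbb R^m$ of positive measure that is contained in a half-space is a half-space.

## 3. Proof of Theorem C

Take $D_j$, $u_j=u_{D_j}\to u$ and calibrations $\nu_j\overset{*}{\rightharpoonup}\nu$ as in (F1) and (F3). The normal trace of $\nu_j$ on $\partial D_j$ is $1$. Let $u^\partial$ be the trace of $u$ on $\partial\Omega$, which is finite a.e.

Fix $t>0$. Put $f_j=(t-u_j)_+$ and $f=(t-u)_+$, extended by zero outside $D_j$ and $\Omega$. Let $0\le\varphi\in C_c^\infty(M\setminus\overline{E_0})$. Since $\operatorname{div}(f_je^{-u_j}\nu_j)=-e^{-u_j}|\nabla f_j|$,
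$$\int_{D_j}f_je^{-u_j}\langle\nu_j,\nabla\varphi\rangle=\int_{D_j}\varphi e^{-u_j}|\nabla f_j|+\int_{\partial D_j}\varphi e^{-u_j}f_j\ge e^{-t}\int_M\varphi\,d|Df_j|.$$
The $f_j$ converge boundedly a.e. to $f$ outside $E_0$. Lower semicontinuity of the total variation therefore gives
$$\int_\Omega fe^{-u}\langle\nu,\nabla\varphi\rangle\ge e^{-t}\int_M\varphi\,d|Df|\ge e^{-t}\int_{\partial\Omega}\varphi\,(t-u^\partial)_+.$$
Applying Gauss–Green to the left side yields
$$\int_\Omega\varphi e^{-u}|\nabla f|+\int_{\partial\Omega}\varphi\,(t-u^\partial)_+\big(e^{-u^\partial}[\nu\cdot\nu_\Omega]-e^{-t}\big)\ge0.$$
The two measures here are mutually singular, so the second is nonnegative. Thus $[\nu\cdot\nu_\Omega]\ge e^{u^\partial-t}$ a.e. on $\{u^\partial<t\}$. Letting $t$ range over the positive rationals gives $[\nu\cdot\nu_\Omega]=1$ a.e. The theorem follows from (F4). ∎

## 4. A regularized distance and approximate flows

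From now on $\Omega$ is as in Theorem A, and $\sigma=\alpha/(1+\alpha)\in(0,\frac12]$. The next lemma is an anisotropic variant of Lieberman's regularized distance [L].

**Lemma 4.1.** There are a smooth function $\rho:\Omega\to(0,1)$ with $\rho\asymp d$, and a collar $\{\rho\le\rho_1\}$ disjoint from $\overline{E_0}$, on which $|\nabla\rho|\asymp1$ and the following holds. Put
$$N=-\nabla\rho/|\nabla\rho|,\qquad \omega=\rho^\sigma.$$
Then $N$ extends continuously to $\partial\Omega$ as the outer normal, and $|N+\nabla d|\le C\omega$ a.e. For $|v|\le1$, writing $\rho_v=\langle\nabla\rho,v\rangle$,
$$|\nabla^2\rho(v,v)|\le\frac{\frac14\rho_v^2+C\omega^2}{\rho},\qquad|\nabla_vN|\le C\omega\,\frac{\omega+|\rho_v|}{\rho},\qquad|\nabla^2_{v,v}N|\le C\omega\,\frac{(\omega+|\rho_v|)^2}{\rho^2}. \tag{4.1}$$

*Proof.* Choose $\phi\in C_c^{1,\alpha}(M)$ with $0<\phi\le\frac12$ in $\Omega$, and with $\phi=0$, $\nabla\phi\ne0$ on $\partial\Omega$. Using a finite partition of unity, mollify $\phi$ in charts at scale $\ell$ with an even kernel. The result $\phi_\ell$ satisfies $|\nabla\phi_\ell-\nabla\phi|\le C\ell^\alpha$, and
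$$|\nabla^j\partial_\ell^k\phi_\ell|\le C_{jk}\,\ell^{1+\alpha-j-k}\qquad\text{if }j\ge2\text{ or }k\ge1.$$
The latter holds because the corresponding derivatives of the kernel annihilate affine functions.

For $0<r\le1$, put $\Phi(x,r)=\phi_\ell(x)$ with $\ell^{1+\alpha}=\lambda r$. Fix $\lambda>0$ so small that $|\Phi_r|+r|\Phi_{rr}|\le\frac1{20}$. Then
$$|\nabla^j\partial_r^k\Phi|\le Cr^{1-k}(r^\sigma/r)^j\qquad(2\le j+k\le3). \tag{4.2}$$
For $x\in\Omega$, the equation $\rho=\Phi(x,\rho)$ has a unique solution $\rho(x)\in(0,1)$. It is smooth and comparable to $\phi(x)$, hence to $d(x)$.

Let $Y(x)=(\nabla\Phi)(x,\rho(x))$. Then $\nabla\rho=Y/(1-\Phi_r)$ and $|Y-\nabla\phi|\le C\omega$. Also $\big|\nabla d-\nabla\phi/|\nabla\phi|\big|\le Cd^\alpha$ a.e. near $\partial\Omega$, since shortest geodesics meet $\partial\Omega$ orthogonally. This proves all assertions except (4.1).

Along a geodesic with initial velocity $v$,
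$$\begin{aligned}
(1-\Phi_r)\rho''&=\nabla^2\Phi(v,v)+2\rho'\,\nabla_v\Phi_r+\rho'^2\Phi_{rr},\\
Y'&=\nabla_v\nabla\Phi+\rho'\,\nabla\Phi_r,\\
Y''&=\nabla^2_{v,v}\nabla\Phi+2\rho'\,\nabla_v\nabla\Phi_r+\rho'^2\,\nabla\Phi_{rr}+\rho''\,\nabla\Phi_r.
\end{aligned}$$
The first line, (4.2) and Young's inequality give the first bound in (4.1). The other two lines give the remaining bounds with $Y$ in place of $N$. They pass to $N=-Y/|Y|$ because $|Y|\asymp1$ and $\omega\le1$. ∎

Since $\rho<1$, (4.1) remains true if $\sigma$ is decreased.

For small $\tau$, the set $\{\rho>\tau\}$ is a smooth domain diffeomorphic to $\Omega$. Near $\partial\Omega$ it equals $\{\Phi(\cdot,\tau)>\tau\}$, so these domains converge to $\Omega$ in $C^1$ as $\tau\to0$.

**Lemma 4.2.** The solutions $u_D$ for $D=\{\rho>\tau\}$ are bounded on $D\setminus E_0$, uniformly for small $\tau$.

*Proof.* Write $u=u_D$, and let $\nu$ be its calibration from (F1). By (F1), $u\le T$ on $\{\rho\ge\rho_1\}$, with $T\ge0$ independent of $\tau$.

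By (4.1), $|\operatorname{div}N|\le C\rho^{2\sigma-1}$, because only directions orthogonal to $N$ contribute. Put $\bar u=T+L(1-\rho^{2\sigma})$. For a large fixed $L$ we have $\nabla\bar u=|\nabla\bar u|N$ and $|\nabla\bar u|>\operatorname{div}N$ in the collar. Hence
$$V=e^{-u}\nu-e^{-\bar u}N=e^{-u}(\nu-N)+(e^{-u}-e^{-\bar u})N$$
has positive divergence.

Test $\operatorname{div}V$ on $\{\tau<\rho<\rho_1\}$ with $\chi=\min\{(u-\bar u)_+/\delta,1\}$, which vanishes on $\{\rho=\rho_1\}$. The boundary term is $\int_{\partial D}\chi(e^{-u}-e^{-\bar u})\le0$. Moreover $\langle\nu-N,\nabla u-\nabla\bar u\rangle\ge0$. Therefore
$$\int\chi\operatorname{div}V\le\int_{\{0<u-\bar u<\delta\}}|\nabla(u-\bar u)|.$$
The right side tends to zero as $\delta\to0$, so $u\le\bar u$. ∎

**The approximate flows.** If $w$ solves (2.1), then $U(x,z)=w(x)-\epsilon z$ is a smooth inverse mean curvature flow in $M\times\mathbb R$ [HI]. Its level sets have mean curvature $H=|\nabla U|>0$ and unit normal $\mathbf n=\nabla U/H$.

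Lift $\rho$ and $N$ to the product, where (4.1) still holds. Define $\theta\in[0,\pi]$ by $\cos\theta=\langle\mathbf n,N\rangle$. Both $H$ and $\theta$ are independent of $z$.

Apply (F2) to $D_k=\{\rho>1/k\}$ for large $k$. First choose $\tau_k\in(1/k,2/k)$ close enough to $1/k$, and then choose $i$ large enough. By (F3) and Lemma 4.2, this gives solutions $w_k$ of (2.1), with parameters $\epsilon_k\to0$, such that $w_k\to u$ locally uniformly and
$$|w_k|\le C\ \text{ on }\{\rho\ge\tau_k\}\setminus E_0,\qquad\theta_k\le\tau_k\ \text{ on }\{\rho=\tau_k\}. \tag{4.3}$$
Here $u$ is the solution of Theorem C. All constants below are independent of $k$.

## 5. A uniform angle bound

The next lemma adapts Xu's blow-up and Liouville argument [X, Theorem 4.1, Lemma 6.9] to domains that converge only in $C^1$.

**Lemma 5.1.** There is $\rho_0\in(0,\rho_1/2)$ such that $\theta_k\le1$ on $\{\tau_k\le\rho\le\rho_0\}$ for all $k$.

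*Proof.* Otherwise, along a subsequence, there are points $x_k$ with $\tau_k<\rho(x_k)\to0$ and $\theta_k(x_k)>1$. Let $y_k$ be a nearest point of $\{\rho=\tau_k\}$ to $x_k$. Take normal coordinates at $(y_k,0)$, and rescale so that $(x_k,0)$ becomes $\mathbf e=(0,\dots,0,1)\in\mathbb R^{n+1}$.

The metrics converge smoothly to the Euclidean metric. The rescalings $\mathcal D_k$ of $\{\rho>\tau_k\}\times\mathbb R$ converge in $C^1_{\rm loc}$ to $\mathbb H=\{x_{n+1}>0\}$, and $N(x_k)\to-\mathbf e$.

Regard $U_k=w_k-\epsilon_kz$ as a function on $\mathcal D_k$. By (4.3) and (F5), we may assume that $U_k\to U$ locally uniformly in $\mathbb H$, where $U$ is a weak solution with $|\nabla U|\le C/x_{n+1}$. We may also assume that $\inf_{B_R\cap\mathcal D_k}U_k$ converges for each integer $R$. Let $t_*$ be the infimum of these limits. It is finite by (4.3), and $U\ge t_*$.

*Step 1: quasiminimality.* Let $t\le t_*+1$ and $E=\{U_k<t\}\subset\mathcal D_k$. The field $X=e^{t-U_k}\mathbf n_k$ is divergence free. By (4.3), $\langle X,\nu_E\rangle\ge\cos\tau_k$ a.e. on $\partial^*E$, including the part on $\partial\mathcal D_k$.

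Fix $R$. Let $B\subset B_R$ be a ball, and let $F\subset\mathcal D_k$ satisfy $E\,\Delta\,F\Subset B$. The fluxes of $X$ through $\partial^*E\cap B$ and $\partial^*F\cap B$ agree. Hence, with Euclidean perimeters,
$$P(E;B)\le(e^{t-t_*}+o(1))\,P(F;B), \tag{5.1}$$
where $o(1)\to0$ as $k\to\infty$, uniformly for fixed $R$.

Taking $F=E\setminus B_r(y)$ gives $P(E;B_r(y))\le C\,\mathcal H^n(E\cap\partial B_r(y))$ for a.e. $r$. This bounds the perimeters locally. With the isoperimetric inequality, it also gives
$$|E\cap B_r(y)|\ge c(n)\,r^{n+1}\qquad\text{for }y\in E,\ B_r(y)\Subset B_R,\ k\text{ large}. \tag{5.2}$$

For a competitor $F$ that is not contained in $\mathcal D_k$,
$$P(F\cap\mathcal D_k;B)\le P(F;B)+P(\mathcal D_k;B)-P(F\cup\mathcal D_k;B)\le P(F;B)+o(1).$$
The last inequality follows by comparing the fluxes of the constant field $-\mathbf e$ through the boundaries of $\mathcal D_k$ and $F\cup\mathcal D_k$.

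The usual cut-and-paste argument now shows the following. If $t_k\to t\in[t_*,t_*+1)$, then every $L^1_{\rm loc}$ limit $E$ of $\{U_k<t_k\}$ satisfies
$$P(E;B)\le e^{t-t_*}P(F;B)\qquad\text{for all balls }B\subset\mathbb R^{n+1}\text{ and all }F\text{ with }E\,\Delta\,F\Subset B. \tag{5.3}$$

*Step 2: $U\equiv t_*$.* If $t_*<t<t_*+1$, the sets $\{U_k<t\}$ meet a fixed ball for large $k$. By (5.2), $U\le t$ somewhere. Thus $\inf U=t_*$.

Choose $s_j\downarrow t_*$ with $|\{U=s_j\}|=0$. The sets $E^j=\{U<s_j\}$ are nonempty. They satisfy (5.3) with $t=s_j$, and (5.2) for all radii. Choose $R_j\to\infty$ with $\operatorname{dist}(0,E^j)/R_j\to0$.

A subsequence of $E^j/R_j$ converges to a perimeter minimizer in $\mathbb R^{n+1}$. This limit is contained in $\mathbb H$ and has positive measure in every ball about $0$. By (F6), it equals $\mathbb H$. The gradient bound then implies $U(R_j\,\cdot)\to t_*$ locally uniformly in $\mathbb H$.

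Given $\delta\in(0,1)$, we therefore have $U\le t_*+\delta$ on $B_{(1-\delta)R_j}(R_j\mathbf e)$ for large $j$. By (F5),
$$U\le t_*+\delta-n\log(1-\delta)\qquad\text{on }B_{R_j}(R_j\mathbf e).$$
These balls exhaust $\mathbb H$, so $U\equiv t_*$.

*Step 3.* Put $t_k=U_k(\mathbf e)$, so that $t_k\to t_*$. By (5.3), the sets $\{U_k<t_k\}$ subconverge to a perimeter minimizer contained in $\mathbb H$. By the gradient bound, they are uniform $(\Lambda,r_0)$-minimizers near their common boundary point $\mathbf e$. By (F6), the limit is $\{x_{n+1}>1\}$ and $\mathbf n_k(\mathbf e)\to-\mathbf e$. Thus $\theta_k(x_k)\to0$, a contradiction. ∎

## 6. The sharp estimate

Fix $k$ with $\tau_k<\rho_0/2$, and drop the index. We work in $\mathcal C=\{\tau\le\rho\le\rho_0\}\times\mathbb R$, where $\theta\le1$. By (F5), $H\le C$ on $\{\rho=\rho_0\}$.

Let $\Sigma$ be a level set of $U$, with shape operator $A$ and tangential gradient $\nabla'$. Define
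$$\mathcal Lf=\Delta_\Sigma f-H\partial_{\mathbf n}f=\operatorname{tr}_\Sigma\nabla^2f-2H\partial_{\mathbf n}f.$$
This operator obeys the product and chain rules of $\Delta_\Sigma$, and $\mathcal Lf\le0$ at a local maximum of $f$.

Choose $\Lambda\ge0$ with $\mathrm{Ric}\ge-\Lambda$ on $\overline\Omega\times\mathbb R$. The evolution equation for the mean curvature reads
$$\mathcal L(1/H)=-\big(|A|^2+\mathrm{Ric}(\mathbf n,\mathbf n)\big)/H\le\Lambda/H.$$
If $Hf$ has a local maximum with value $c>0$, then $f-c/H$ has a local maximum at the same point. Hence, for smooth $f$,
$$\mathcal Lf\le\Lambda f\quad\text{at every positive local maximum of }Hf. \tag{6.1}$$

Put $\xi=|\nabla'\rho|/\rho=|\nabla\rho|\sin\theta/\rho$, so that $\xi\asymp\theta/\rho$. The first bound in (4.1) gives
$$\left|\frac{\mathcal L\rho}{\rho}-\frac{2H|\nabla\rho|\cos\theta}{\rho}\right|\le\frac14\xi^2+C\frac{\omega^2}{\rho^2}. \tag{6.2}$$

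**Lemma 6.1.** At points where $\theta\ge\omega$, put
$$\eta=|A|/\theta,\qquad Z=\eta^2+\xi^2,\qquad\mathcal E=(\omega/\theta)Z.$$
At these points the following hold.

(a) For every $c\in[0,\frac12]$,
$$\frac{\mathcal L\theta}{\theta}\ge c\Big(\eta^2-\frac{|\nabla'\theta|^2}{\theta^2}\Big)-C\mathcal E.$$

(b) Let $a>1$ and $0<b\le b(a):=\dfrac{\min\{\frac12,a-1\}}{8(a+\sqrt n)^2}$. Then $\Psi=\theta^a\rho^{-b}$ satisfies
$$\frac{\mathcal L\Psi}{\Psi}\ge\frac b2Z-C_a\mathcal E.$$

*Proof.* (a) Let $p=\cos\theta$, and let $e_1,\dots,e_n$ be an orthonormal basis of $T\Sigma$. The Codazzi equation and the identity $\nabla_{\mathbf n}\mathbf n=\nabla'H/H$ give
$$\mathcal Lp+|A|^2p=\mathrm{Ric}(\mathbf n,N^\top)+2\sum_i\langle Ae_i,\nabla_{e_i}N\rangle+\sum_i\langle\mathbf n,\nabla^2_{e_i,e_i}N\rangle-2H\langle\mathbf n,\nabla_{\mathbf n}N\rangle. \tag{6.3}$$
Since $\theta\ge\omega$, (4.1) implies
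$$|\nabla_{e_i}N|\le C\omega\xi,\qquad|\nabla^2_{e_i,e_i}N|\le C\omega\xi^2,\qquad|\nabla_{\mathbf n}N|\le C\omega\xi/\theta.$$
We have $|N^\top|=|\mathbf n-pN|=\sin\theta$. Because $|N|=1$,
$$\langle\mathbf n,\nabla_vN\rangle=\langle\mathbf n-pN,\nabla_vN\rangle,\qquad\langle\mathbf n,\nabla^2_{v,v}N\rangle=\langle\mathbf n-pN,\nabla^2_{v,v}N\rangle-p|\nabla_vN|^2.$$
Finally, $H\le\sqrt n\,|A|$ and $1\le\omega^3/\rho^2\le C\omega\xi^2$. So the right side of (6.3) is bounded in absolute value by
$$C\omega(\theta\xi^2+|A|\xi)\le C\theta^2\mathcal E.$$
Using $\mathcal Lp=-\sin\theta\,\mathcal L\theta-p|\nabla'\theta|^2$, we obtain
$$\frac{\mathcal L\theta}{\theta}=\theta\cot\theta\,\Big(\eta^2-\frac{|\nabla'\theta|^2}{\theta^2}\Big)+O(\mathcal E). \tag{6.4}$$
The identity $e_i(p)=\langle Ae_i,N^\top\rangle+\langle\mathbf n-pN,\nabla_{e_i}N\rangle$ gives
$$|\nabla'\theta|/\theta\le\eta+C(\omega/\theta)\xi. \tag{6.5}$$
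Thus the bracket in (6.4) is at least $-C\mathcal E$. Since $\frac12\le\theta\cot\theta\le1$ for $0<\theta\le1$, part (a) follows.

(b) We have
$$\frac{\mathcal L\Psi}{\Psi}=a\frac{\mathcal L\theta}{\theta}+a(a-1)\frac{|\nabla'\theta|^2}{\theta^2}-2ab\frac{\langle\nabla'\theta,\nabla'\rho\rangle}{\theta\rho}+b(b+1)\xi^2-b\frac{\mathcal L\rho}{\rho}.$$
Let $c=\min\{\frac12,a-1\}$. Up to errors $C_a\mathcal E$, the terms are bounded below as follows.

- By (a), the first two terms sum to at least $c\eta^2$.
- By (6.5), the third is at least $-2ab\,\eta\xi$.
- By (6.2), the last two sum to at least $\frac34b\xi^2-2\sqrt n\,b\,\eta\xi$. Here we use $H|\nabla\rho|\cos\theta/\rho=H\xi\cot\theta\le\sqrt n\,\eta\xi$ and $\omega^2/\rho^2\le C\mathcal E$.

Since $b\le b(a)$, Young's inequality gives $2(a+\sqrt n)b\,\eta\xi\le\frac c2\eta^2+\frac b4\xi^2$. What remains is $\frac c2\eta^2+\frac b2\xi^2\ge\frac b2Z$. ∎

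**Proposition 6.2.** Suppose (4.1) holds with $\omega=\rho^\sigma$, where $\sigma\in(0,\frac12]$ and $\sigma\ne\frac13$. Put $\mu=\min\{\sigma,\frac13\}$ and $\kappa=1-2\mu$. Then
$$\theta\le C\rho^\mu\ \text{ on }\mathcal C,\qquad H\le C\rho^{-\kappa}\ \text{ on }\mathcal C\cap\{\rho\ge2\tau\}.$$

*Proof.* Let $m=\theta/\rho^\mu$, so that $\omega/\theta\le1/m$. We carry out the three steps below first for $\sigma<\frac13$, and then for $\sigma>\frac13$.

*Step 1: a strict subsolution.* We construct a continuous function $S(\theta,\rho)$, smooth for $\theta>0$, and constants $a_0,C_1,K\ge1$ such that
$$m^{a_0}\rho^\kappa\le S\le C_1m^{a_0}\rho^\kappa\ \text{ on }\mathcal C,\qquad\mathcal LS>\Lambda S\ \text{ where }m\ge K. \tag{6.6}$$

Suppose $\sigma<\frac13$. Then $\kappa/\sigma>1$. Choose $b>0$ so small that $a=(\kappa+b)/\sigma$ satisfies $b\le b(a)$. Take $S=\theta^a\rho^{-b}=m^a\rho^\kappa$. For large $K$, Lemma 6.1(b) shows that, where $m\ge K$,
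$$\mathcal LS\ge\tfrac b4ZS\ge cK^2S>\Lambda S.$$

Suppose $\sigma>\frac13$, so that $\mu=\kappa=\frac13$. The proposition for the exponent $\frac14$ gives $\theta\le C\rho^{1/4}$. Put
$$\delta=\sigma-\tfrac13,\qquad b=b(1+\delta)\le\delta/4,\qquad\Psi=\theta^{1+\delta}\rho^{-b},\qquad S=\theta+\Psi.$$
Then $\theta\le S\le C_1\theta$, which is the first part of (6.6) with $a_0=1$. Where $m\ge K$, we have $\Psi\ge\theta\rho^\delta$ and $\omega\le\theta\rho^\delta/K$. Lemma 6.1(a) with $c=0$, together with Lemma 6.1(b), gives for large $K$
$$\mathcal LS\ge\big(\tfrac b4\Psi-C\omega\big)Z\ge\tfrac b8\theta\rho^\delta Z\ge cK^2\rho^{\delta-4/3}\theta>\Lambda S.$$

*Step 2: the product estimate.* Put
$$B=C_1K^{a_0},\qquad G=H\big(\max\{S,B\rho^\kappa\}-B\tau^\kappa\big).$$
The function $G$ is continuous and independent of $z$, so it attains its maximum on $\mathcal C$. It vanishes on $\{\rho=\tau\}$, where $m\le1$ by (4.3). It is bounded on $\{\rho=\rho_0\}$. Consider a positive interior maximum.

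If $S\ge B\rho^\kappa$ at that point, then $m\ge K$ there, and $H(S-B\tau^\kappa)$ also has a positive local maximum there. By (6.1), $\mathcal LS\le\Lambda S$. This contradicts (6.6).

Hence $S<B\rho^\kappa$ at the maximum. Then $m\le B$, and (6.1) gives $\mathcal L\rho^\kappa\le\Lambda\rho^\kappa$. By (6.2),
$$\Lambda\ge\kappa\frac{\mathcal L\rho}{\rho}-\kappa(1-\kappa)\xi^2\ge c\,\frac H\rho-C\rho^{2\mu-2}.$$
So $H\le C\rho^{-\kappa}$ at the maximum, and therefore $G\le C$ on all of $\mathcal C$.

If $\rho\ge2\tau$ or $m\ge2B$, the factor multiplying $H$ in $G$ is at least $c\rho^\kappa$. Thus
$$H\le C\rho^{-\kappa}\qquad\text{wherever }\rho\ge2\tau\text{ or }m\ge2B. \tag{6.7}$$

*Step 3: the angle.* The function $m$ is bounded on $\partial\mathcal C$. Suppose it has an interior maximum $m_0\ge2B$. At that point $\theta-m_0\rho^\mu$ has a local maximum equal to zero. Hence $|\nabla'\theta|/\theta=\mu\xi$ there. Moreover, by (6.2) and (6.7),
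$$\frac{\mathcal L\theta}{\theta}\le\frac{\mathcal L\rho^\mu}{\rho^\mu}=\mu\frac{\mathcal L\rho}{\rho}-\mu(1-\mu)\xi^2\le C\rho^{2\mu-2}-\mu\big(\tfrac34-\mu\big)\xi^2.$$
We have $\rho^{2\mu-2}\le C\xi^2/m_0^2$. Combining this with Lemma 6.1(a) for $c=\frac12$ yields
$$\tfrac12\eta^2+\mu\big(\tfrac34-\tfrac32\mu\big)\xi^2\le CZ/m_0.$$
Since $\mu\le\frac13$, the left side is at least $\mu Z/4>0$. Thus $m_0\le C$. ∎

## 7. Proof of Theorem A

Existence and uniqueness follow from Theorem C. For $\sigma=\alpha/(1+\alpha)$ we have $\mu=\beta/(1+\beta)$ and $\gamma=2\mu$.

**Gradient and calibration.** By Proposition 6.2, $|\nabla w_k|\le H_k\le Cd^{\gamma-1}$ on $\{2\tau_k\le\rho\le\rho_0\}$. Letting $k\to\infty$, and using (F1) outside the collar, proves the gradient bound in item 1.

By Lemma 4.1 and Proposition 6.2, the angle between $\mathbf n_k$ and $-\nabla d$ is at most $Cd^\mu$. Hence
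$$\langle\nabla w_k/H_k,-\nabla d\rangle\ge1-Cd^{2\mu}.$$
This inequality passes to a weak-$*$ limit, which is a calibration by (F3). Outside the collar, item 2 holds after enlarging $C$. This proves item 2.

**Hölder estimates.** Near a boundary point, choose smooth coordinates in which $\Omega=\{x_n>f(x')\}$ with $f\in C^{1,\alpha}$. Put $y=x_n-f(x')$. Then $y\asymp d$ and $\big|\nabla d-\nabla y/|\nabla y|\big|\le Cd^\alpha$.

Where $\nabla u\ne0$ we have $\nu=\nabla u/|\nabla u|$, and item 2 gives $|\nu+\nabla d|\le Cd^\mu$. So, in the coordinates $(x',y)$ and for small $y>0$,
$$\partial_yu\le-c|\nabla u|,\qquad|\partial_{x'}u|\le Cy^\mu|\nabla u|\qquad\text{a.e.} \tag{7.1}$$
In particular $|\partial_yu|\le Cy^{\gamma-1}$ and $|\partial_{x'}u|\le Cy^{3\mu-1}$.

Take two points with the same $y$ and horizontal distance $\ell$. Join them by moving up by $\ell^{1+\beta}$, then across, then down. Each of the three segments changes $u$ by at most $C\ell^{2\beta}$. Therefore
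$$|u(x_1',y_1)-u(x_2',y_2)|\le C\big(|x_1'-x_2'|^{2\beta}+|y_1-y_2|^\gamma\big). \tag{7.2}$$
Since $2\beta\ge\gamma$, this completes the proofs of items 1 and 4.

**Level sets.** Put $s=y^{1-\mu}=y^{1/(1+\beta)}$. By (7.1), there is a constant $L$ such that $|\partial_{x'}u|\le-L\,\partial_su$ a.e. on a cylinder $B'_{2r}\times(0,s_0)$. Decrease $r$ so that $5Lr\le s_0$.

The function $u$ is nonincreasing in each direction $(v,v_s)$ with $v_s\ge L|v|$. So, for every $t>0$, the part of $E_t$ in the cylinder is $\{s>\zeta(x')\}$ for an $L$-Lipschitz function $\zeta:B'_{2r}\to[0,s_0]$.

Suppose $\partial E_t$ meets the fixed neighborhood $\{|x'|<r,\ |y|<(Lr)^{1+\beta}\}$. Then $\zeta<4Lr$ on $B'_{2r}$, and $\partial E_t$ is locally the graph $x_n=h(x')$, where
$$h=f+q,\qquad q=\zeta^{1+\beta},\qquad|Dq|\le C\zeta^\beta\ \text{ a.e.} \tag{7.3}$$

Let $x_0\in B'_r$ satisfy $\zeta(x_0)>0$, and put $\ell=\ell(x_0)=\zeta(x_0)/(8L)$. On $B'_{2\ell}(x_0)$ we have
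$$q\asymp\ell^{1+\beta},\qquad|Dh-Df(x_0)|\le C\ell^\beta.$$
Near this piece of the graph, item 1 gives $|\nabla u|\le C\ell^{\beta-1}$.

Write the area of a graph as $\int\mathcal A(x',h,Dh)\,dx'$. The integrand is smooth and locally uniformly convex in its last variable. Varying the graph in (1.1) gives, weakly on $B'_{2\ell}(x_0)$,
$$\partial_i\big(\mathcal A_{p_i}(x',h,Dh)\big)=\psi,\qquad|\psi|\le C\ell^{\beta-1}.$$
Difference quotients show that $h\in W^{2,2}_{\rm loc}$. The rescaled function
$$\tilde h(v)=\ell^{-1-\beta}\big(h(x_0+\ell v)-h(x_0)-\ell\,Df(x_0)v\big)$$
is uniformly bounded in $C^{0,1}(B'_2)$. With the uniformly elliptic coefficients $a^{ij}=\mathcal A_{p_ip_j}(x',h,Dh)$, it satisfies
$$a^{ij}\partial_{ij}\tilde h=g_0,\qquad\partial_i(a^{ij}\partial_j\partial_k\tilde h)=\operatorname{div}g_k,\qquad|g_0|+|g_k|\le C.$$
By the second equation and the De Giorgi–Nash theorem [GT, Theorem 8.24], $D\tilde h$, and hence $a^{ij}$, satisfies a uniform interior Hölder bound. The $W^{2,p}$ theory [GT, Theorem 9.11, Lemma 9.16], applied to the first equation with $p$ large, then bounds $\tilde h$ in $C^{1,\beta}(B'_1)$. Scaling back and using $f\in C^{1,\beta}$, we obtain
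$$[Dq]_{C^{0,\beta}(B'_\ell(x_0))}\le C. \tag{7.4}$$

At a zero of $\zeta$, the function $q$ is differentiable with $Dq=0$. So the bound in (7.3) holds everywhere in $B'_r$.

Now take $x_1,x_2\in B'_r$ with $\zeta(x_1)\ge\zeta(x_2)$. If $|x_1-x_2|<\ell(x_1)$, use (7.4). Otherwise (7.3) gives
$$|Dq(x_1)-Dq(x_2)|\le C\zeta(x_1)^\beta\le C|x_1-x_2|^\beta.$$
Thus $\|h\|_{C^{1,\beta}(B'_r)}\le C$, independently of $t$. Finitely many of these neighborhoods cover $\partial\Omega$, which proves item 3. ∎

## 8. Proof of Theorem B

**(a)** By Theorem A, $u|_\Gamma$ is Lipschitz. Join a minimum point to a maximum point by a path in $\Gamma$ made of finitely many coordinate segments in the charts of Section 7.

A Lipschitz function of one variable maps the set where its derivative vanishes or fails to exist onto a null set. So, for a.e. $t\in(\min_\Gamma u,\max_\Gamma u)$, there are a chart, a point $x_0$, a unit vector $v$ and $c>0$ such that, for small $\lambda>0$,
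$$u(x_0-\lambda v,0)<t,\qquad u(x_0+\lambda v,0)\ge t+c\lambda.$$

Let $q$ describe $\partial E_t$ as in (7.3), and put $q_\lambda=q(x_0+\lambda v)$. The first inequality gives $q(x_0)=0$, so $q_\lambda\le C\lambda^{3/2}$. The second gives $q_\lambda>0$, so $u(x_0+\lambda v,q_\lambda)=t$. By (7.2),
$$c\lambda\le u(x_0+\lambda v,0)-u(x_0+\lambda v,q_\lambda)\le Cq_\lambda^{2/3}\le C\lambda.$$
Thus $q_\lambda\asymp\lambda^{3/2}$, and the displayed increment of $u$ is comparable to $q_\lambda^{2/3}$. This has three consequences.

- The function $u$ is not $C^{0,\gamma'}$ for any $\gamma'>\frac23$.
- Since $f\in C^{1,\alpha}$ with $\alpha>\frac12$, the function $h=f+q$ is not $C^{1,\beta'}$ at $x_0$ for any $\beta'>\frac12$.
- If item 2 held with $\gamma'>\frac23$, then (7.1) would hold with some $\mu'\in(\frac13,\frac12)$. The argument leading to (7.3) would make $q^{1-\mu'}$ Lipschitz near $x_0$, contradicting $q_\lambda\asymp\lambda^{3/2}$.

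For the example, let $E_0=B_r(0)$ and $u_0=(n-1)\log(|x|/r)$. Maximality gives $u\ge u_0$ outside $E_0$. By (F5), equality holds for $r\le|x|<\operatorname{dist}(0,\partial\Omega)$. So $u$ is strictly smaller at a nearest boundary point than at a farthest one.

**(b)** For $t>\max u$ we have $E_t=\Omega$, whose boundary is no better than $C^{1,\alpha}$. So item 3 is sharp.

For such $t$, apply (1.1) to the competitor $\Omega\setminus K_\ell$, where $K_\ell=\{|x'|^{1+\alpha}<x_n<\ell^{1+\alpha}\}$. If $u\in C^{0,\gamma'}$, then (7.1) gives
$$c\,\ell^{n-1+2\alpha}\le P(\Omega)-P(\Omega\setminus K_\ell)\le\int_{K_\ell}|\nabla u|\le C\int_{K_\ell}(-\partial_{x_n}u)\le C\ell^{n-1+(1+\alpha)\gamma'}.$$
Letting $\ell\to0$ yields $\gamma'\le2\alpha/(1+\alpha)$. ∎
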